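# A short proof of the Liu–Privault bounds for generalized U-statistics and subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Privault proved cumulant bounds, Kolmogorov bounds and moderate deviation principles for generalized U-statistics and for subgraph counts in the binomial random-connection model. We derive the cumulant bounds from one short induction, which merges two dependent variables into their product. The argument uses neither the moment–cumulant formula nor convex hulls. It recovers the stated constants, improves the rates, and applies to every subgraph. We also prove the passage from cumulants to normal approximation, so that only textbook results are quoted.

## 1. Results

Fix $k\ge2$ and let $n\ge k$. Let $(X_v)_{v\in[n]}$ and $(Y_{uv})_{u<v}$ be two independent i.i.d. families, and put $Y_{vu}=Y_{uv}$. For a bounded measurable kernel $f$, not necessarily symmetric, and an injection $\beta:[k]\to[n]$, set
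$$f_\beta=f\big((X_{\beta(a)})_{a\le k},\,(Y_{\beta(a)\beta(b)})_{a<b}\big),\qquad S=\sum_\beta f_\beta .$$
Let $f_{(a)}(x)$ be obtained by fixing the $a$-th $X$-argument of $f$ at $x$ and integrating out all other arguments. Put
$$\sigma^2(f)=\operatorname{Var}\sum_{a=1}^k f_{(a)}(X_1).$$
The non-degeneracy assumption of Liu and Privault [LP] is $\sigma(f)>0$. We follow the numbering of their May 2025 version.

Write $\kappa_j$ for the $j$-th cumulant and $(n)_r=n(n-1)\cdots(n-r+1)$.

**Theorem 1.** For all $n\ge k$ and $j\ge1$,
$$|\kappa_j(S)|\le(2k^2)^{j-1}j^{j-2}\,\|f\|_\infty^j\,n^{1+(k-1)j},\tag{1}$$
$$\operatorname{Var}S\ge\sigma^2(f)\,(n)_k^2/n.\tag{2}$$

This contains [LP, Theorem 4.1]. There, the constant in (1) is
$$B_j=j^{j-1}(j!)^k(k!)^{j-1},$$
and the variance bound is $\frac12\sigma^2(f)(n)_{2k-1}$ for large $n$. Indeed $(n)_k^2/n\ge(n)_{2k-1}$, and the inequalities $k^2\le2\cdot k!$ and $4^{j-1}\le(j!)^2$ give
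$$(2k^2)^{j-1}j^{j-2}\le(4\cdot k!)^{j-1}j^{j-2}\le B_j/j.\tag{3}$$

### Subgraph counts

Let $H$ be a symmetric measurable function with values in $[0,1]$, let $0<p\le1$, and take the $Y_{uv}$ uniform on $[0,1]$. The binomial random-connection model joins $u$ and $v$ when $Y_{uv}\le pH(X_u,X_v)$.

Let $G$ be any graph on $[k]$ with $m\ge1$ edges. Let $E_\beta$ be the image of its edge set under $\beta$, and let $I_\beta$ indicate that all edges of $E_\beta$ are present. Then $N=\sum_\beta I_\beta$ is $|\mathrm{Aut}(G)|$ times the number of copies of $G$.

For nonempty $R\subseteq[k]$, let $m(R)$ be the number of edges of $G$ inside $R$. Put
$$\Lambda(R)=n^{|R|}p^{m(R)},\qquad\Lambda=\min_R\Lambda(R),\qquad M=n^kp^m,\qquad K=2k^{k+1}.$$
With $h(x)=\prod_{ab\in E(G)}H(x_a,x_b)$, the kernel of $N$ has $\sigma=p^m\sigma(h)$. So non-degeneracy means $\sigma(h)>0$. The graph $G$ is *strongly balanced* if $m(R)\le(|R|-1)m/(k-1)$ for all nonempty $R$.

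Throughout, $c$ and $C$ are positive constants that do not depend on $n$, $p$ or $j$.

**Theorem 2.**

(a) For every $G$, $n\ge k$, $p$ and $j\ge1$,
$$|\kappa_j(N)|\le K^{j-1}j^{j-2}\big((j-1)!\big)^{k-1}\,\frac{M^j}{\Lambda^{j-1}}.$$

(b) Let $G$ be strongly balanced. Put $\lambda=np^{m/(k-1)}$ and $\varepsilon=\min(\lambda,1/\lambda)$. Then $\Lambda=\min(n,M)$, and
$$|\kappa_j(N)|\le\frac{1+e^K\varepsilon}{j}\,B_j\times\begin{cases}n^{1+(k-1)j}p^{jm},&\lambda\ge1,\\ n^kp^m,&\lambda<1.\end{cases}$$

(c) For every $G$ with $\sigma(h)>0$, and all $n\ge2k-2$, we have $\operatorname{Var}N\ge cM^2/\Lambda$.

The two regimes of [LP, Theorem 7.5] are $\lambda\to\infty$ and $\lambda\to0$. In both, eventually $\varepsilon\le e^{-K}$. Part (b) then gives that theorem with its exact constant, for all $j\ge2$ at once.

### Normal approximation

Write $\overline W=(W-\mathbb EW)/\sqrt{\operatorname{Var}W}$. Let $d_{\rm Kol}(W)$ be the Kolmogorov distance from the law of $W$ to the standard normal law. We say that $W_n$ *satisfies the MDP at scale* $a_n$ if $W_n/a_n$ satisfies the large deviation principle with speed $a_n^2$ and rate function $x^2/2$.

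**Corollary 3.**

(a) If $\sigma(f)>0$, then $d_{\rm Kol}(\overline S)\le Cn^{-1/2}$ for $n\ge k$. Moreover $\overline S$ satisfies the MDP at every scale $1\ll a_n\ll n^{1/2}$.

(b) If $\sigma(h)>0$, then $d_{\rm Kol}(\overline N)\le C\Lambda^{-1/(4k-2)}$ for $n\ge2k-2$. For any sequence $p=p_n$, the variable $\overline N$ satisfies the MDP at every scale $1\ll a_n\ll\Lambda^{1/(4k-2)}$.

Since $d_{\rm Kol}\le1$, this contains [LP, Corollaries 4.3, 4.4, 7.9 and 7.10]. Those have the exponent $1/(4k+2)$ in both parts. For subgraph counts, they also require $G$ to be connected and strongly balanced, and $\lambda$ to tend to $0$ or $\infty$.

## 2. Earlier proofs, and what is new

I know of three routes to such cumulant bounds. All start from the Möbius formula, which writes a joint cumulant as an alternating sum over set partitions.

- **Janson [J] and Döring–Eichelsbacher [DE]** bound that sum term by term and count connected tuples. The explicit bound in [DE] grows like $C^j(j!)^3$ and does not record powers of $p$.
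- **Liu–Privault [LP]** also bound the sum term by term. They import an enumeration of partition diagrams and, for small $p$, a theorem on the convex hull of an associated planar set.
- **Féray–Méliot–Nikeghbali [FMN, Chapter 9]** regroup the partitions along a dependency graph, bound the resulting alternating sums by tree counts, and resum. They obtain the case $p=1$ of Lemma 4 below. Inequality (1) follows from their theorem, which they apply to dense graphon counts in [FMN2].

The rate $n^{-1/2}$ for generalized U-statistics is also known through Stein's method [Z]. For arbitrary $G$ in the sparse model, [CCCB] proves asymptotic normality throughout the range above the containment threshold. That result needs no non-degeneracy assumption, but gives no rate.

To my knowledge, the following points are new.

1. **The proof of Lemma 4.** It obtains the tree bound of [FMN] directly from Leibniz's rule, and carries the powers of $p$ at no extra cost. The Möbius formula never appears, so there is no cancellation to recover. Sections 3 and 4 are the entire proof of Theorem 1.
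2. **The scope of Theorem 2(a) and Corollary 3(b).** They hold for every $G$ and every $p$, including the window $\lambda\asymp1$.

Section 6 also gives a short joint proof of the two general theorems that [LP] quotes from [SS] and [DE]. Beyond elementary analysis, we use only Cayley's formula, Esseen's smoothing inequality and the Gärtner–Ellis theorem.

The other ideas are classical. Identity (4) is the simplest case of the Leonov–Shiryaev product formula [LS]. The proof of (2) is Hájek's projection. Adding copies of $G$ one at a time is standard for Erdős–Rényi graphs, following Ruciński and Mikhailov; see [JLR, Chapter 6]. Splitting the variance by conditioning on the $X_v$ is also done in [CCCB].

## 3. Merging two variables

For bounded real random variables, define
$$\kappa(W_1,\dots,W_j)=\partial_1\cdots\partial_j\log Z(t)\big|_{t=0},\qquad Z(t)=\mathbb Ee^{t_1W_1+\dots+t_jW_j}.$$
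This is symmetric and multilinear, and $\kappa_j(W)=\kappa(W,\dots,W)$. It vanishes if $j\ge2$ and $W_1$ is independent of $(W_2,\dots,W_j)$, because $\log Z$ then splits into a sum.

Let $j\ge2$. Write $\langle\cdot\rangle$ for expectation under the probability measure with density proportional to $e^{t_3W_3+\dots+t_jW_j}$. Then
$$\partial_1\partial_2\log Z\big|_{t_1=t_2=0}=\langle W_1W_2\rangle-\langle W_1\rangle\langle W_2\rangle .$$
For bounded $F$ and $I\subseteq\{3,\dots,j\}$, the definition gives $\partial_I\langle F\rangle|_{t=0}=\kappa(F,W_I)$, where $W_I=(W_i)_{i\in I}$. Applying $\partial_3\cdots\partial_j$ and Leibniz's rule, we get
$$\kappa(W_1,\dots,W_j)=\kappa(W_1W_2,W_3,\dots,W_j)-\sum_{I\sqcup J=\{3,\dots,j\}}\kappa(W_1,W_I)\,\kappa(W_2,W_J).\tag{4}$$
Here $I$ and $J$ may be empty. Every cumulant on the right has fewer than $j$ arguments.

A simple graph $\Gamma$ on $[j]$ is a *dependency graph* for $W_1,\dots,W_j$ if $W_I$ and $W_J$ are independent whenever $I,J$ are disjoint and no edge joins them. Let $\tau(\Gamma)$ be its number of spanning trees.

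**Lemma 4.** Let $W_1,\dots,W_j$ be bounded, with dependency graph $\Gamma$. Suppose that $0<p\le1$ and that $E_1,\dots,E_j$ are finite sets such that
$$\Big|\mathbb E\prod_{i\in I}W_i\Big|\le p^{|\bigcup_{i\in I}E_i|}\qquad\text{for all }I\subseteq[j].\tag{5}$$
Then
$$|\kappa(W_1,\dots,W_j)|\le2^{j-1}\,\tau(\Gamma)\,p^{|E_1\cup\dots\cup E_j|}.$$

*Proof.* We use induction on $j$. The case $j=1$ is (5). Let $j\ge2$. If vertex $1$ is isolated, the cumulant vanishes. Otherwise we may assume that $12$ is an edge. Let $\tau_{12}\le\tau(\Gamma)$ count the spanning trees containing it, and put $q=p^{|E_1\cup\dots\cup E_j|}$.

*Contract the edge.* The variables $W_1W_2,W_3,\dots,W_j$ satisfy the hypotheses with the contracted graph $\Gamma/12$ and the sets $E_1\cup E_2,E_3,\dots,E_j$. Every spanning tree of $\Gamma/12$ is the contraction of a spanning tree of $\Gamma$ containing $12$. So the first term of (4) is at most $2^{j-2}q\,\tau_{12}$ in absolute value.

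*Cut the edge.* Subfamilies satisfy the hypotheses with the induced graphs. Since $p^{|A|}p^{|B|}\le p^{|A\cup B|}$ and $|I|+|J|=j-2$, the sum in (4) has absolute value at most
$$2^{j-2}q\sum_{I\sqcup J}\tau\big(\Gamma[\{1\}\cup I]\big)\,\tau\big(\Gamma[\{2\}\cup J]\big)=2^{j-2}q\,\tau_{12}.$$
The equality holds because deleting $12$ is a bijection from the spanning trees containing it onto these pairs of trees.

Adding the two bounds completes the induction. ∎

## 4. Proof of Theorem 1

Given injections $\beta_1,\dots,\beta_j$, join $i\ne l$ when the ranges of $\beta_i$ and $\beta_l$ meet. This is a dependency graph for $f_{\beta_1},\dots,f_{\beta_j}$. Say that the sequence *follows* a tree $T$ on $[j]$ if this graph contains $T$.

Suppose that all such families satisfy (5), with a set $E_\beta$ attached to each $\beta$. Expand $\kappa_j(S)$ by multilinearity, apply Lemma 4, and exchange the sums over sequences and trees. By Cayley's formula there are $j^{j-2}$ trees on $[j]$, so
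$$|\kappa_j(S)|\le2^{j-1}j^{j-2}\max_T\sum_{(\beta_1,\dots,\beta_j)\text{ following }T}p^{|E_{\beta_1}\cup\dots\cup E_{\beta_j}|}.\tag{6}$$
For a fixed $T$, renumber the vertices so that each $i\ge2$ has a *parent* smaller than $i$.

**Proof of (1).** By scaling, assume $\|f\|_\infty\le1$. Then (5) holds with $p=1$ and empty sets. There are at most $n^k$ choices of $\beta_1$. Each later $\beta_i$ must meet its parent, which leaves at most $k^2n^{k-1}$ choices. The sum in (6) is therefore at most $n^k(k^2n^{k-1})^{j-1}$, which gives (1).

**Proof of (2).** For each $a$ and $v$, exactly $(n)_k/n$ injections have $\beta(a)=v$. Hence
$$\mathbb E[S\mid X_v]=\frac{(n)_k}{n}\sum_{a=1}^kf_{(a)}(X_v)+\text{constant}.$$
The spaces of centered square-integrable functions of $X_v$, for $v\in[n]$, are mutually orthogonal. By Bessel's inequality,
$$\operatorname{Var}S\ge\sum_{v=1}^n\operatorname{Var}\mathbb E[S\mid X_v]=\sigma^2(f)\,(n)_k^2/n.\qquad∎$$

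## 5. Proof of Theorem 2

**(a)** An edge $uv$ can be present only if $Y_{uv}\le p$. So the $I_\beta$ satisfy (5) with their edge sets $E_\beta$, and (6) applies to $N$.

Fix $T$. Two sequences of injections have the same *type* if they differ by a permutation of $[n]$. We count the types that follow $T$.

The injections $\beta_1,\dots,\beta_i$ cover at most $ik$ vertices, which we call old. To extend their type by $\beta_{i+1}$, we specify for each coordinate either an old vertex or the word "new". Some coordinate must be a vertex of the parent, which gives $k^2$ choices. Each remaining coordinate is a different old vertex or is new, which gives at most $ik$ choices. So the number of types is at most
$$\prod_{i=1}^{j-1}k^2(ik)^{k-1}=(K/2)^{j-1}\big((j-1)!\big)^{k-1}.\tag{7}$$

Fix a type. For $i\ge2$, let $R_i\ne\emptyset$ be the set of coordinates of $\beta_i$ whose values occur in earlier injections. Given those injections, there are at most $n^{k-|R_i|}$ choices of $\beta_i$, and each adds at least $m-m(R_i)$ edges to the union. The contribution of this type to the sum in (6) is thus at most
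$$M\prod_{i=2}^jn^{k-|R_i|}p^{m-m(R_i)}=\frac{M^j}{\prod_{i=2}^j\Lambda(R_i)}\le\frac{M^j}{\Lambda^{j-1}}.\tag{8}$$
Now (6), (7) and (8) give (a).

**(b)** Strong balance gives $\Lambda(R)\ge n\lambda^{|R|-1}$, with equality for $|R|=1$ and for $|R|=k$. Put $r=1$ if $\lambda\ge1$, and $r=k$ otherwise. Then $\Lambda=n\lambda^{r-1}=\min(n,M)$, and
$$\Lambda(R)\ge\Lambda/\varepsilon\qquad\text{whenever }|R|\ne r.$$

Consider the types with $|R_i|=r$ for all $i\ge2$. If $r=1$, there are at most $k^{2(j-1)}$ of them. If $r=k$, all the injections have the same range, so there are $(k!)^{j-1}$. Both numbers are at most $(2\cdot k!)^{j-1}$.

Every other type gains a factor $\varepsilon$ in (8). Therefore
$$|\kappa_j(N)|\le j^{j-2}\Big[(4\cdot k!)^{j-1}+\varepsilon K^{j-1}\big((j-1)!\big)^{k-1}\Big]\frac{M^j}{\Lambda^{j-1}}\le\frac{1+e^K\varepsilon}{j}\,B_j\,\frac{M^j}{\Lambda^{j-1}},$$
by (3) and $K^{j-1}\le e^K(j-1)!$. Substituting $\Lambda=n$ or $\Lambda=M$ gives (b).

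**(c)** We use $(n)_r\ge(n/r)^r$ for $n\ge r$. Choose $R$ with $\Lambda(R)=\Lambda$. If $p^{m(R)}\ge\frac12$, then $\Lambda\ge n/2$. In this case (2) suffices, since it gives $\operatorname{Var}N\ge cM^2/n$.

Now suppose $p^{m(R)}<\frac12$, so that $|R|\ge2$. Put $X=(X_v)_v$ and $\pi_\beta=\mathbb E[I_\beta\mid X]$. Given $X$, the edges are independent and each has probability at most $p$. Hence
$$\operatorname{Cov}(I_\alpha,I_\beta\mid X)\ge\pi_\alpha\pi_\beta\big(p^{-|E_\alpha\cap E_\beta|}-1\big)\ge0.$$

In $\operatorname{Var}(N\mid X)$, keep only the $(n)_{2k-|R|}$ pairs $(\alpha,\beta)$ that agree on $R$ and share no other vertex. They have $|E_\alpha\cap E_\beta|=m(R)$. Given the $X_v$ at the shared vertices, $\pi_\alpha$ and $\pi_\beta$ are i.i.d. Jensen's inequality therefore gives $\mathbb E[\pi_\alpha\pi_\beta]\ge(p^m\theta)^2$, where $\theta=\mathbb Eh(X_1,\dots,X_k)$. We have $\theta>0$ because $h\ge0$ and $\sigma(h)>0$. Thus
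$$\operatorname{Var}N\ge\mathbb E\operatorname{Var}(N\mid X)\ge\tfrac12\theta^2(n)_{2k-|R|}\,p^{2m-m(R)}\ge cM^2/\Lambda.\qquad∎$$

**Remark.** The conditioning in (c) matters. The proof of [LP, Proposition 6.1] asserts that $\operatorname{Cov}(I_\alpha,I_\beta)\ge0$ for all pairs, and this can fail. Let $G=K_{1,3}$, and let $H$ be complete bipartite with parts of masses $1/3$ and $2/3$. Given the part containing its center, a star has probability $8p^3/27$ or $p^3/27$, respectively. Given the part containing a specified leaf, it has probability $2p^3/27$ or $4p^3/27$. So two stars are negatively correlated if their only common vertex is the center of one and a leaf of the other. Part (c) confirms the statement of that proposition, since $\Lambda\le\min(n,M)$.

## 6. Proof of Corollary 3

We quote two textbook facts.

- *Esseen's inequality* [P, Chapter V]. For every real random variable $V$ and every $u>0$, with an absolute constant $C$,
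$$d_{\rm Kol}(V)\le C\int_{-u}^u\big|\mathbb Ee^{itV}-e^{-t^2/2}\big|\frac{dt}{|t|}+\frac Cu.$$
- *Gärtner–Ellis* [DZ, Theorem 2.3.6]. If $a_n\to\infty$ and $a_n^{-2}\log\mathbb Ee^{ta_nV_n}\to t^2/2$ for every real $t$, then $V_n$ satisfies the MDP at scale $a_n$.

The next statement is known [SS, Corollary 2.1; DE, Theorem 1.1]. Truncating the cumulant series is the idea of Rudzkis, Saulis and Statulevičius; see [DJS]. We truncate the variable as well, which avoids the Cramér-type tail asymptotics used in [DE].

**Lemma 5.** Fix $\gamma\ge0$. Let $W$ be bounded, with mean $0$ and variance $1$, and suppose that for some $\Delta>0$,
$$|\kappa_j(W)|\le(j!)^{1+\gamma}\Delta^{2-j}\qquad(j\ge3).$$
Then $d_{\rm Kol}(W)\le C_\gamma\Delta^{-1/(1+2\gamma)}$. A sequence of such variables satisfies the MDP at every scale $1\ll a_n\ll\Delta_n^{1/(1+2\gamma)}$.

*Proof.* We may assume that $\Delta$ is large. Let $s\ge2$ be the largest even integer with $4\sqrt s\,(2s)^\gamma\le\Delta$. Then $\rho=\sqrt s$ satisfies $\rho\ge c_\gamma\Delta^{1/(1+2\gamma)}$.

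For $3\le j\le s$ we have $j!\le(2s)^{j-2}$, so $|\kappa_j(W)|/j!\le(4\rho)^{2-j}$. The polynomial $Q(z)=\sum_{j=2}^s\kappa_j(W)z^j/j!$ therefore satisfies
$$|Q(z)-z^2/2|\le\frac{|z|^3}{3\rho}\qquad(z\in\mathbb C,\ |z|\le\rho).\tag{9}$$

Write $e^{Q(z)}=\sum_r c_rz^r$. Since $|Q|\le s$ on $|z|=\rho$, Cauchy's estimate gives $|c_r|\le e^s\rho^{-r}$. For $r\le s$, the definition of cumulants gives $c_r=\mathbb EW^r/r!$. In particular $\mathbb EW^s\le s!\,e^s\rho^{-s}\le(e\rho)^s$.

Put $b=e^3\rho$ and $V=W\mathbf 1_{\{|W|\le b\}}$. Then
$$\mathbb P(V\ne W)\le\mathbb E(W/b)^s\le e^{-2s}.\tag{10}$$
We also have, pointwise,
$$\Big|e^{zV}-\sum_{r<s}\frac{(zW)^r}{r!}\Big|\le(W/b)^se^{b|z|}.$$
Indeed, the difference consists of the terms $r\ge s$ when $|W|\le b$, and of the terms $1\le r<s$ when $|W|>b$. In both cases $|W/b|^r\le(W/b)^s$.

Put $u=e^{-3}\rho$, so that $bu=s$. Taking expectations gives
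$$\big|\mathbb Ee^{zV}-e^{Q(z)}\big|\le e^{-s}+\sum_{r\ge s}e^{s-3r}\le2e^{-s}\qquad(|z|\le u).\tag{11}$$

The difference in (11) is entire and vanishes at $0$. By Schwarz's lemma and (9), for real $|t|\le u$,
$$\big|\mathbb Ee^{itV}-e^{-t^2/2}\big|\le2e^{-s}\frac{|t|}u+\frac{|t|^3}{3\rho}e^{-t^2/6}.$$
Esseen's inequality and (10) now give $d_{\rm Kol}(W)\le C/\rho$.

Finally, let $1\ll a_n\ll\rho_n$ and fix a real $t$. Estimates (9) and (11) at $z=ta_n$ give $a_n^{-2}\log\mathbb Ee^{ta_nV_n}\to t^2/2$. So $V_n$ satisfies the MDP. The same holds for $W_n$, because (10) gives $a_n^{-2}\log\mathbb P(V_n\ne W_n)\to-\infty$. ∎

*Proof of Corollary 3.* Since $j^{j-2}\le e^jj!$, Theorem 1 and Theorem 2(a),(c) give
$$|\kappa_j(\overline S)|\le j!\,A^jn^{1-j/2},\qquad|\kappa_j(\overline N)|\le(j!)^kA^j\Lambda^{1-j/2},$$
where $A\ge1$ does not depend on $n$, $p$ or $j$. For $j\ge3$ we have $A^j\le A^{3(j-2)}$. Apply Lemma 5 with $(\gamma,\Delta)=(0,\sqrt n/A^3)$ for part (a), and with $(\gamma,\Delta)=(k-1,\sqrt\Lambda/A^3)$ for part (b). ∎

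## References

[CCCB] S. Chatterjee, A. Chatterjee, A. Chakraborty and B. B. Bhattacharya, Asymptotic normality of subgraph counts in sparse inhomogeneous random graphs, arXiv:2512.12937.

[DE] H. Döring and P. Eichelsbacher, Moderate deviations via cumulants, *J. Theoret. Probab.* 26 (2013), 360–385.

[DJS] H. Döring, S. Jansen and K. Schubert, The method of cumulants for the normal approximation, *Probab. Surv.* 19 (2022), 185–270.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FMN] V. Féray, P.-L. Méliot and A. Nikeghbali, *Mod-φ Convergence: Normality Zones and Precise Deviations*, Springer, 2016; arXiv:1304.2934.

[FMN2] V. Féray, P.-L. Méliot and A. Nikeghbali, Graphons, permutons and the Thoma simplex: three mod-Gaussian moduli spaces, arXiv:1712.06841.

[J] S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, *Ann. Probab.* 16 (1988), 305–312.

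[JLR] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

[LP] Q. Liu and N. Privault, Gaussian fluctuations of generalized U-statistics and subgraph counting in the binomial random-connection model, arXiv:2505.12338.

[LS] V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants, *Theory Probab. Appl.* 4 (1959), 319–329.

[P] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.

[SS] L. Saulis and V. A. Statulevičius, *Limit Theorems for Large Deviations*, Kluwer, 1991.

[Z] Z.-S. Zhang, Berry–Esseen bounds for generalized U-statistics, *Electron. J. Probab.* 27 (2022), no. 134.
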